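# Homogeneous rotation-symmetric bent functions exist in degree four but not in degree three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stănică and Maitra conjectured that no homogeneous rotation-symmetric bent function has degree greater than two. We disprove this with explicit quartic functions, the smallest in 2044 variables. We also prove the conjecture for cubic functions in every dimension, so four is the least degree in which it fails. Finally, without rotation symmetry, we construct homogeneous bent functions of degree $2^r+1$ for every $r\ge1$.

## 1. Introduction

A function $f:\mathbb F_2^n\to\mathbb F_2$ is *bent* if $\sum_x(-1)^{f(x)+\ell(x)}=\pm2^{n/2}$ for every linear form $\ell$. Equivalently, $f(x+a)+f(x)$ is balanced for every $a\ne0$. This forces $n$ to be even. The function is *homogeneous* if all monomials of its algebraic normal form have the same degree. It is *rotation-symmetric* if $f\circ S=f$, where $S$ is the cyclic shift of the variables.

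**Conjecture** (Stănică and Maitra [1]). There is no homogeneous rotation-symmetric bent function of degree greater than two.

### Previous results

The conjecture was based on computations in at most ten variables.

- Xia, Seberry, Pieprzyk and Charnes [2] excluded homogeneous bent functions of degree $n/2$ for $n>6$. Meng, Zhang, Yang and Cui [3] excluded degrees close to $n/2$ for large $n$.
- Stănică [4], Meng, Chen and Fu [5], and Zhang and Gao [6] proved special cases of the conjecture, under restrictions on the monomials that occur.
- Cusick and Sanger [7] studied $n=2p$ with $p$ prime. They showed that in many cases a rotation-symmetric bent function must contain the monomials $x_ix_{i+p}$.

Without homogeneity, rotation-symmetric bent functions exist in every possible degree [8]. Without rotation symmetry, homogeneous cubic bent functions are known [9, 10, 11]. Polujan and Pott [11] record as open whether *any* homogeneous bent function has degree greater than three. I know of no later solution to either problem.

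### New results

**Theorem A.** Let $m\ge9$ be odd, and let $n$ be a positive multiple of $4(2^m-1)$. There is a homogeneous rotation-symmetric bent function of degree four in $n$ variables. In particular, the conjecture fails for $n=2044$.

**Theorem B.** Every rotation-symmetric bent function of degree at most three in $n$ variables contains the monomials $x_ix_{i+n/2}$. In particular, no homogeneous cubic rotation-symmetric function is bent.

**Theorem C.** For every $r\ge1$ there is a homogeneous bent function of degree $2^r+1$.

The proofs use no machine computation.

### Method

We use a decomposition that also appears in the approach of Omland and Stănică [12] to rotation-symmetric S-boxes. For odd $k$, they split $\mathbb F_2[Z]/(Z^k-1)$ into fields on which the shift acts by scalars. They then prescribe a map component by component, and twist single components by Frobenius.

We build a Boolean function on the same components. A Frobenius twist $X^2Y^2$ of a pairing $XY$ arises as a lower-order term in a product of two homogeneous quadratics, and the trace does not see the twist. This lets us place a nondegenerate quadratic form inside a homogeneous quartic. Theorem B begins with restriction to periodic vectors, a device also used in [12].

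## 2. Tools

### Components

Let $k$ be odd, and let $K$ be a finite field of characteristic two containing the group $\mu_k$ of all $k$-th roots of unity. Write $\operatorname{Tr}$ for the trace from $K$ to $\mathbb F_2$. For binary variables $(x_t)_{t\in\mu_k}$ and a *frequency* $a\in\mathbb Z_k$, put
$$x(a)=\sum_t t^a x_t .$$
Then $x(2a)=x(a)^2$. The *class* of $a$ is $\langle a\rangle=\{2^ja:j\ge0\}$. The value $x(a)$ lies in the subfield $K_a$ of degree $|\langle a\rangle|$ over $\mathbb F_2$.

Choose one $a$ from each class. By the Chinese remainder theorem, $x\mapsto(x(a))_a$ is a linear isomorphism from $\mathbb F_2^k$ onto $\prod_aK_a$. We use these values as independent coordinates.

### Brackets

Call a $K$-valued function *$d$-homogeneous* if it is a $K$-linear combination of squarefree monomials of degree $d$. Its trace is then $d$-homogeneous too. A product of homogeneous functions in disjoint sets of variables is homogeneous.

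The bracket
$$[a_1,\dots,a_d]=\sum_{t_1,\dots,t_d\ \text{distinct}}t_1^{a_1}\cdots t_d^{a_d}\,x_{t_1}\cdots x_{t_d}$$
is $d$-homogeneous. Separating equal indices and using $x_t^2=x_t$ gives
$$[a,b]=x(a)x(b)+x(a+b) \tag{1}$$
and
$$[a,b]\,x(e)=[a,b,e]+[a+e,b]+[a,b+e].$$
Take $a=-c$ and $e=-b-c$, and apply (1) to the last two brackets. This gives the identity behind Theorem A:
$$[-c,b]\,x(-b-c)+x(-c)^2+x(-b-2c)\,x(b)=[-c,b,-b-c]. \tag{2}$$

### Two standard criteria for bentness

The first is the Maiorana–McFarland construction. If $\langle\cdot,\cdot\rangle$ is a nondegenerate pairing and $\pi$ is a permutation, then $\langle\xi,\pi(y)\rangle+g(y)$ is bent for every $g$. The second is the following.

**Lemma 1.** Let $V,W$ be finite binary vector spaces and let $\theta$ be bent on $V$. Let $\alpha:W\to V$ and $g:W\to\mathbb F_2$ be any maps. If $g+\ell\circ\alpha$ is bent for every linear form $\ell$ on $V$, then $\theta(v+\alpha(w))+g(w)$ is bent.

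*Proof.* Substitute $u=v+\alpha(w)$. The Walsh sum at $(\ell,\ell')$ becomes
$$\sum_u(-1)^{\theta(u)+\ell(u)}\ \sum_w(-1)^{g(w)+\ell(\alpha(w))+\ell'(w)}=\pm\sqrt{|V|\,|W|}.\qquad\square$$

## 3. Proof of Theorem A

Suppose $f$ is a homogeneous rotation-symmetric bent function in $n$ variables. Then so is the direct sum
$$\sum_{j=0}^{l-1}f(x_j,x_{j+l},\dots,x_{j+(n-1)l})$$
in $nl$ variables. It therefore suffices to treat $n=4k$, where $k=2^m-1$.

Let $K=\mathbb F_{2^m}$. Arrange the variables in four *rows*, as $x_{i,t}$ with $i\in\mathbb Z_4$ and $t\in K^*$. Write $x_i(a)$ and $[\,\cdots]_i$ for the expressions of Section 2 formed in row $i$.

Fix a generator $\zeta$ of $K^*$, and let the $j$-th variable be $x_{j\bmod4,\ \zeta^j}$ for $j\in\mathbb Z_{4k}$. With this numbering, a function is rotation-symmetric if it is invariant under both $i\mapsto i+1$ and $t\mapsto\zeta t$.

### 3.1 The frequencies

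For $0\ne a\in\mathbb Z_k$, let $\operatorname{wt}(a)$ be the number of ones in the $m$-bit expansion of $a$. This weight is constant on classes, and $\operatorname{wt}(-a)=m-\operatorname{wt}(a)$. Put $\omega=(m-1)/2\ge4$ and define
$$M=\langle7\rangle\cup\langle13\rangle\cup\langle19\rangle,\qquad A=\{a:1\le\operatorname{wt}(a)\le\omega\}\setminus M,$$
$$C=\langle1\rangle\cup\langle21\rangle\cup\langle23\rangle\cup\langle35\rangle,\qquad E=A\setminus C.$$
All elements of $M$ have weight three. So $\mathbb Z_k$ is the disjoint union of $\{0\}$, $M$, $-M$, $A$ and $-A$.

**Lemma 2.**

1. The classes of $1,3,7,13,19,21,23,35$ are distinct and have size $m$. In particular, $C\subset A$ and $3\in E$.
2. The numbers $39,51,58,62,65,74,86,107$ lie in $E\cup-E$.
3. Every $a$ of weight at least two is a sum $a'+a''$ of two elements of $A$ of smaller weight.

*Proof.* A class is described by the cyclic sequence of distances between consecutive ones. The sequences we need are:

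| weight 3 | distances | weight 4 | distances |
|---|---|---|---|
| 7 | $(1,1,m-2)$ | 23 | $(1,1,2,m-4)$ |
| 13 | $(2,1,m-3)$ | 29 | $(2,1,1,m-4)$ |
| 19 | $(1,3,m-4)$ | 39 | $(1,1,3,m-5)$ |
| 21 | $(2,2,m-4)$ | 43 | $(1,2,2,m-5)$ |
| 35 | $(1,4,m-5)$ | 51 | $(1,3,1,m-5)$ |
| 37 | $(2,3,m-5)$ | | |

For $m\ge9$ these sequences are distinct up to rotation, and none has a proper period. The classes of $1$ and $3$ have weights one and two, and have size $m$. This proves part 1.

The table also shows that $39$, $51$, $58=2\cdot29$, $74=2\cdot37$ and $86=2\cdot43$ lie in $E$. So does $65$, which has weight two. The numbers $62$ and $107$ have weight five, so they lie in $E$ if $m\ge11$. If $m=9$, their negatives have distance sequences $(1,1,1,6)$ and $(2,3,1,3)$, and so lie in $E$. This proves part 2.

For part 3, split the ones of $a$ into two sets with sizes in $\{1,2\}\cup\{4,\dots,\omega\}$. Sums of two such sizes cover $\{2,\dots,\omega+2\}\cup\{8,\dots,2\omega\}$. The only remaining case is $m=9$ with $\operatorname{wt}(a)=7$. Then $a$ has two zeros, so it has ones in all positions of some translate of $\{0,3,6\}$. These three ones form an element of $A$, and so do the other four. $\square$

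Fix a decomposition as in part 3 for each $a$ of weight at least two, and put
$$D_i(a)=[a',a'']_i=x_i(a)+x_i(a')x_i(a'').$$
This is a 2-homogeneous function of row $i$.

### 3.2 The function

Abbreviate
$$\begin{aligned}
Y_0&=x_0(16),&Y_1&=x_1(35),&Y_2&=x_2(23),&Y_3&=x_1(42),\\
X_0&=x_1(-16),&X_1&=x_0(-35),&X_2&=x_0(-23),&X_3&=x_2(-42).
\end{aligned}$$
Each $Y_j^2$ is a linear function of the same row as $Y_j$. Hence the following six functions are 2-homogeneous:
$$\begin{aligned}
P_1&=[-35,16]_0+[-42,23]_2+D_3(-19), & Q_1&=D_1(19)+x_0(-51)Y_1^2+x_2(-65)Y_3^2,\\
P_2&=[-23,16]_0+X_3Y_1, & Q_2&=D_3(7)+x_0(-39)Y_2^2,\\
P_3&=[-16,42]_1, & Q_3&=D_3(-26)+x_1(-58)Y_0^2 .
\end{aligned}$$
Put
$$\begin{aligned}R={}&x_0(-86)Y_0Y_1^2+x_2(-107)Y_2Y_3^2+x_0(-62)Y_0Y_2^2\\&+x_1(-74)Y_3Y_0^2+x_0(-39)\,x_2(4)\,Y_1\end{aligned}$$
and
$$G=\sum_{j=1}^3P_jQ_j+\sum_{j=0}^3X_j^2Y_j^2+R .$$
A superscript $(i)$ will mean that $i$ is added to every row index.

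Choose $\lambda\in K$ with $\lambda\ne1$ and $\operatorname{Tr}\lambda=1$. Put
$$h_i=\operatorname{Tr}\bigl(\lambda[-3,3]_i\bigr)=x_i(0)+\operatorname{Tr}\bigl(\lambda\,x_i(-3)x_i(3)\bigr).$$
Let $E_0$ be a set of class representatives for $E$, with $3\in E_0$. The counterexample is
$$\boxed{\,f=\sum_{i\in\mathbb Z_4}\operatorname{Tr}\Bigl(G^{(i)}+\sum_{a\in E_0}D_i(-a)\,D_{i+1}(a)\Bigr)+h_0h_2+h_1h_3\,}$$

### 3.3 Rotation symmetry

The formula is invariant under $i\mapsto i+1$.

The substitution $x_{i,t}\mapsto x_{i,\zeta t}$ multiplies $x_i(a)$ by $\zeta^{-a}$. So it fixes every product whose frequencies sum to zero. The terms of $P_1,P_2,P_3$ have total frequencies $-19,-7,26$ respectively. Those of $Q_1,Q_2,Q_3$ have total frequencies $19,7,-26$. Every term of $X_j^2Y_j^2$, $R$, $D_i(-a)D_{i+1}(a)$ and $[-3,3]_i$ has total frequency zero. Thus $f$ is rotation-symmetric.

### 3.4 Homogeneity

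The products $D_i(-a)D_{i+1}(a)$, $h_0h_2$ and $h_1h_3$ are 4-homogeneous, because their factors use different rows.

It remains to treat $G$. Multiply out each $P_jQ_j$ using the displayed summands. A product of two summands is 4-homogeneous when they share no row. Exactly five products share a row.

Four of them have the form $[-c,b]_i\,x_i(-b-c)\,x_{i'}(c)^2$ with $i'\ne i$. By (2), each becomes the 4-homogeneous function $[-c,b,-b-c]_i\,x_{i'}(2c)$ when the following correction is added.

| product | correction |
|---|---|
| $[-35,16]_0\,x_0(-51)\,Y_1^2$ | $X_1^2Y_1^2+x_0(-86)Y_0Y_1^2$ |
| $[-42,23]_2\,x_2(-65)\,Y_3^2$ | $X_3^2Y_3^2+x_2(-107)Y_2Y_3^2$ |
| $[-23,16]_0\,x_0(-39)\,Y_2^2$ | $X_2^2Y_2^2+x_0(-62)Y_0Y_2^2$ |
| $[-16,42]_1\,x_1(-58)\,Y_0^2$ | $X_0^2Y_0^2+x_1(-74)Y_3Y_0^2$ |

The fifth is $X_3Y_1\,x_0(-39)\,Y_2^2$. By (1), we have $X_3Y_2^2=[-42,46]_2+x_2(4)$. So this product becomes 4-homogeneous when $x_0(-39)\,x_2(4)\,Y_1$ is added.

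The five corrections sum to $\sum_jX_j^2Y_j^2+R$. Hence $G$ is 4-homogeneous, and so is $f$.

### 3.5 Bentness

Divide the coordinates $x_i(a)$ into three groups:

- $v$, with frequencies in $\{0\}\cup M\cup-M$;
- $y$, with frequencies in $A$;
- $\xi$, with frequencies in $-A$.

By Lemma 2(1), the sixteen values $Y_j^{(i)}$ are independent $K$-valued coordinates, and they account for all frequencies in $C$. Call them the *core*. Likewise, the $X_j^{(i)}$ are the coordinates with frequencies in $-C$.

Let $\mathcal H$ be the $K$-space spanned by all functions of $y$, together with all products $x_i(-e)\,\phi$ in which $e\in E$ and $\phi$ is a function of the core. It is closed under shifting the rows. If $e\in-E$, then $x_i(-e)\,\phi$ is a function of $y$, so it also lies in $\mathcal H$.

Lemma 2(2) now gives $R\in\mathcal H$. With (1), it also gives the following congruences modulo $\mathcal H$:
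$$\begin{aligned}
P_1&\equiv x_0(-19)+x_2(-19)+x_3(-19)+X_1Y_0+X_3Y_2, & Q_1&\equiv x_1(19),\\
P_2&\equiv x_0(-7)+X_2Y_0+X_3Y_1, & Q_2&\equiv x_3(7),\\
P_3&\equiv x_1(26)+X_0Y_3, & Q_3&\equiv x_3(-26).
\end{aligned}\tag{3}$$

**Step 1: eliminating $v$.** By (3), the tuple
$$\bigl(P_j^{(i)},Q_j^{(i)},h_i\bigr)_{i,j}\in K^{24}\times\mathbb F_2^4$$
has the form $Lv+\alpha(\xi,y)$ with $L$ linear. At frequencies $0,\pm7,19,\pm26$, the map $L$ only permutes the rows. At frequency $-19$ it is the circulant $1+Z^2+Z^3$, which is invertible modulo $Z^4-1=(Z+1)^4$. Hence $L$ is bijective.

The quadratic form
$$\theta=\sum_{i,j}\operatorname{Tr}\bigl(P_j^{(i)}Q_j^{(i)}\bigr)+h_0h_2+h_1h_3$$
is bent as a function of this tuple. We have $f=\theta(Lv+\alpha(\xi,y))+g(\xi,y)$, where
$$g=\sum_i\operatorname{Tr}\Bigl(\sum_jX_j^{(i)}Y_j^{(i)}+R^{(i)}+\sum_{a\in E_0}D_i(-a)D_{i+1}(a)\Bigr).$$
Here we used $\operatorname{Tr}(z^2)=\operatorname{Tr}z$. By Lemma 1, it suffices to show that $g+\ell\circ\alpha$ is bent for each linear form $\ell$.

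**Step 2: a Maiorana–McFarland form.** Fix $\ell$ and write it as
$$\sum_{i,j}\operatorname{Tr}\bigl(p_{ij}P_j^{(i)}+q_{ij}Q_j^{(i)}\bigr)+\sum_i\epsilon_ih_i,$$
with constants $p_{ij},q_{ij}\in K$ and $\epsilon_i\in\mathbb F_2$.

The terms of $g+\ell\circ\alpha$ that involve frequencies in $-E$ can be collected by the rule
$$\operatorname{Tr}\bigl(x_i(-2^sa)\,\phi\bigr)=\operatorname{Tr}\bigl(x_i(-a)\operatorname{Tr}_{K/K_a}(\phi^{2^{-s}})\bigr).$$
This holds because $[K:K_a]$ is odd. For the same reason, $\operatorname{Tr}(zz')$ is a nondegenerate pairing on each $K_a$. Using (3), we obtain
$$g+\ell\circ\alpha=\sum_{i,j}\operatorname{Tr}\bigl(X_j^{(i)}\pi_{ij}\bigr)+\sum_i\sum_{a\in E_0}\operatorname{Tr}\bigl(x_i(-a)\rho_{ia}\bigr)+g_0(y),$$
where $\pi_{ij}\in K$ and $\rho_{ia}\in K_a$ depend only on $y$.

Omitting the index $i$, the first coefficients are
$$\begin{aligned}\pi_0&=Y_0+p_3Y_3, & \pi_1&=Y_1+p_1Y_0,\\ \pi_2&=Y_2+p_2Y_0, & \pi_3&=Y_3+p_1Y_2+p_2Y_1.\end{aligned}\tag{4}$$
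The others are
$$\rho_{ia}=x_{i+1}(a)+\psi_{ia}\quad(a\ne3),\qquad \rho_{i3}=x_{i+1}(3)+\epsilon_i\lambda\,x_i(3)+\psi_{i3}.\tag{5}$$
Each $\psi_{ia}$ depends only on the core and on coordinates of $y$ whose frequencies have weight less than $\operatorname{wt}(a)$.

**Step 3: the map $y\mapsto(\pi,\rho)$ is a permutation.** In characteristic two, (4) gives
$$Y_3=\pi_3+p_1\pi_2+p_2\pi_1 .$$
Then $\pi_0$ determines $Y_0$, and $\pi_1,\pi_2$ determine $Y_1,Y_2$. This recovers the core.

Equations (5) recover the remaining coordinates in order of increasing weight. For $a\ne3$ this is immediate. For $a=3$ we solve a $4\times4$ linear system with determinant $1+\lambda^4\epsilon_0\epsilon_1\epsilon_2\epsilon_3$. This is nonzero because $\lambda\ne1$.

So $g+\ell\circ\alpha$ is a Maiorana–McFarland bent function, and $f$ is bent. In particular $f\ne0$, so its degree is exactly four. This proves Theorem A. $\square$

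## 4. Proof of Theorem B

Let $f$ be rotation-symmetric and bent, of degree at most three. We may assume $f(0)=0$.

On vectors fixed by $S^{n/2}$, two monomials exchanged by $S^{n/2}$ cancel. The only nonconstant monomials of degree at most three that $S^{n/2}$ fixes are the $x_ix_{i+n/2}$, and they form a single orbit under $S$. It therefore suffices to find a vector $z$ with
$$S^{n/2}z=z\quad\text{and}\quad f(z)=1. \tag{6}$$

Define
$$B(a,x)=f(a+x)+f(a)+f(x),$$
$$T(a,x,y)=B(a,x+y)+B(a,x)+B(a,y).$$
Both are symmetric and $S$-invariant. Since $\deg f\le3$, the form $T$ is trilinear and alternating.

Thus $B(a,\cdot)$ is a quadratic form with polar form $T(a,\cdot,\cdot)$. A binary quadratic form is linear on the radical of its polar form, and it is balanced exactly when it is nonzero there. So bentness is equivalent to the following condition.

$(\ast)$ For every $a\ne0$ there is $r$ with $T(a,r,\cdot)=0$ and $B(a,r)=1$.

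### 4.1 Reduction to a power of two

Write $n=Nk$, with $N\ge2$ a power of two and $k$ odd. Let $W\cong\mathbb F_2^N$ be the fixed space of $S^N$.

For $0\ne a\in W$, take $r$ as in $(\ast)$. Each $S^{jN}r$ has the same two properties. Since $k$ is odd, so does $\sum_{j=0}^{k-1}S^{jN}r$, and this vector lies in $W$. Hence $f|_W$ is bent.

On $W$ we have $S^{n/2}=S^{N/2}$. So it suffices to prove (6) when $n$ is a power of two.

### 4.2 Powers of two

Identify $\mathbb F_2^n$ with $V=\mathbb F_2[\tau]/(\tau^n)$, where $S$ is multiplication by $1+\tau$. Put $V_i=\tau^iV$ for $i\ge0$.

**Lemma 3.** For all $i,j,l\ge0$:

- (a) $T(V_i,V_j,V_l)=0$ if $i+j+l\ge n-1$;
- (b) $B(V_i,V_j)=0$ if $i+j\ge n$.

*Proof.* We use downward induction on $i$. The case $i\ge n$ is trivial.

Let $i<n$ and $0\ne a\in V_i$. Put
$$s=n-1-i,\qquad \beta=T(a,\cdot,\cdot),\qquad Q=B(a,\cdot),\qquad a'=a+S^{-1}a\in V_{i+1}.$$

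Invariance gives $\beta(Sx,Sy)=\beta(x,y)+T(a',x,y)$. By induction,
$$\beta(\tau^{j+1},\tau^l)+\beta(\tau^j,\tau^{l+1})+\beta(\tau^{j+1},\tau^{l+1})=0\qquad\text{if }j+l\ge s-1. \tag{7}$$

Invariance also gives $Q(Sx)=Q(x)+B(a',x)+T(a',a,x)$. For $x\in V_s$, the last two terms vanish by induction. Expanding $Q(Sx)=Q(x+\tau x)$ yields
$$Q(\tau x)=\beta(x,\tau x)\qquad\text{for }x\in V_s. \tag{8}$$

Suppose that $\beta(\tau^j,\tau^l)=1$ for some $j,l$ with $j+l\ge s$. Let $w$ be the largest such sum $j+l$. Then $w\ge1$, because $\beta$ is alternating. Applying (7) with $j+l=w-1$ shows that
$$\beta(\tau^j,\tau^{w-j})=1\qquad\text{for all }0\le j\le w.$$
All values with a larger exponent sum are zero. So the matrix of $\beta$ on $1,\tau,\dots,\tau^w$ is nonsingular, and the radical of $\beta$ is exactly $V_{w+1}$.

Every $r$ in this radical equals $\tau x$ for some $x\in V_w\subseteq V_s$. By (8), $Q(r)=\beta(x,r)=0$. This contradicts $(\ast)$, which proves (a).

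Now (a) and (8) show that $Q$ vanishes on $\tau V_s=V_{n-i}$. This is (b). $\square$

Put $b_i=B(\tau^i,\tau^{n-1-i})$ for $0\le i<n$. By Lemma 3, the function $B(\tau^{n-1},\cdot)$ is linear and vanishes on $V_1$. It is nonzero by $(\ast)$, so $b_{n-1}=1$.

For $i+j=n-2$, expand the invariance relation
$$B(\tau^i+\tau^{i+1},\ \tau^j+\tau^{j+1})=B(\tau^i,\tau^j).$$
Every $T$-term in the expansion vanishes by (a), and $B(\tau^{i+1},\tau^{j+1})=0$ by (b). What remains is $b_i=b_{i+1}$. Thus every $b_i$ equals $1$.

Finally, take $x=\tau^{n/2-1}$ and $z=\tau^{n/2}$. Then $Sx=x+z$, so $f(x+z)=f(x)$. Therefore
$$f(z)=B(z,x)=b_{n/2}=1.$$
Also $S^{n/2}z=(1+\tau^{n/2})z=z$. This proves (6), and with it Theorem B. $\square$

## 5. Proof of Theorem C

We use a known property of Paley graphs [13]. For fixed $l$ and every sufficiently large prime $p\equiv1\pmod4$, given any $c_1,\dots,c_l\in\mathbb F_p$, there is $z\in\mathbb F_p$ such that every $z-c_i$ is a nonzero square.

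Let $q=2^r$, and choose a prime $p\equiv1\pmod8$ with this property for $l=4q$. Use Section 2 with $k=p$. In this section, let $A$ be the set of nonzero squares modulo $p$. It is closed under doubling and negation. The binary space
$$U=\{u\in\mathbb F_2^p:u(a)=0\text{ for all }a\in A\}$$
has dimension $e=(p+1)/2$.

**Lemma 4.** For every linear form $\ell$ on $U$ there is a $q$-homogeneous Boolean function $P$ on $\mathbb F_2^p$ such that $P(x+u)=P(x)+\ell(u)$ for all $x\in\mathbb F_2^p$ and $u\in U$.

*Proof.* Fix $s\in\mathbb F_p\setminus A$. Choose $q-1$ pairs $(a_i,b_i)\in A^2$ with $a_i+b_i=s$, such that the sum of any two entries from different pairs lies in $A$.

The pairs can be chosen one at a time. Since $-1$ is a square, the requirements on $z=a_i$ are that $z$, $z-s$, $z+c$ and $z-s-c$ lie in $A$, for all earlier entries $c$. These are fewer than $4q$ conditions.

Möbius inversion on set partitions expresses a bracket as a sum of products of values $x(a)$. A block of size $j$ contributes the coefficient $\pm(j-1)!$, which is even for $j\ge3$. Hence
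$$[c_1,\dots,c_d]=\sum_{\mathcal M}\ \prod_{\{i,j\}\in\mathcal M}x(c_i+c_j)\prod_{i\text{ unmatched}}x(c_i), \tag{9}$$
where $\mathcal M$ runs over all partial matchings of $\{1,\dots,d\}$.

For $J\subseteq\{1,\dots,q-1\}$, let $[J]$ be the bracket with entries $a_i,b_i$ for $i\in J$. Let $W_J$ be the part of its expansion (9) in which no $a_i$ is matched with its partner $b_i$, and put $W_\varnothing=1$. Then $W_J$ involves only frequencies in $A$, so it is invariant under translation by $U$.

We have $[I]=\sum_{J\subseteq I}x(s)^{|I\setminus J|}W_J$. So the $q$-homogeneous function $\Delta_s=\sum_{|I|=q/2}[I]$ satisfies
$$\Delta_s=\sum_{j=0}^{q/2}\binom{q/2-1+j}{j}\,x(s)^j\sum_{|J|=q/2-j}W_J .$$
By Lucas' theorem, the binomial coefficient is odd exactly for $j=0$ and $j=q/2$. Since $q/2$ is a power of two, it follows that
$$\Delta_s(x+u)=\Delta_s(x)+u(s)^{q/2}\qquad\text{for }u\in U.$$

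The linear forms $u\mapsto\operatorname{Tr}(\gamma\,u(s)^{q/2})$, with $\gamma\in K$ and $s\notin A$, have no common nonzero zero in $U$. So they span the dual of $U$. A suitable sum of the functions $\operatorname{Tr}(\gamma\Delta_s)$ is the required $P$. $\square$

Add one variable, and regard $U$ as a subspace of $\mathbb F_2^{p+1}=\mathbb F_2^{2e}$. Apply Lemma 4 to a basis of the dual of $U$. This gives a map $P:\mathbb F_2^{2e}\to\mathbb F_2^e$ with $q$-homogeneous components, and an isomorphism $L:U\to\mathbb F_2^e$, such that $P(x+u)=P(x)+Lu$.

Let $H:\mathbb F_2^{2e}\to\mathbb F_2^e$ be linear with kernel $U$. On two disjoint sets of variables, define
$$F(x,x')=P(x)\cdot Hx'+P(x')\cdot Hx .$$
This function is $(q+1)$-homogeneous.

Write $x=u+w$ and $x'=u'+w'$, with $u,u'\in U$ and $w,w'$ in a fixed complement of $U$. Then
$$F(x,x')=Lu\cdot Hw'+Lu'\cdot Hw+F(w,w').$$
This is a Maiorana–McFarland bent function, which proves Theorem C. $\square$

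## 6. Remaining questions

We do not claim that 2044 is the least number of variables for a counterexample. It also remains open whether homogeneous rotation-symmetric bent functions exist in any degree above four. Without rotation symmetry, the least undecided degree is now six.
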